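# The Power Word Problem in Graph Products with Torsion and Nested Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the power word problem for a group, one has to decide whether a product of powers with binary exponents is trivial. Lohrey, Stober and Weiß reduced this problem for a graph product to the word problem of the free group $F_2$ and the power word problems of the base groups, provided that no base group has an element of order two. They conjectured that the proviso is unnecessary, and that for free groups exponents may be nested to any constant depth. We prove a common generalization of both conjectures: the $\mathsf{uAC}^0$-Turing reduction exists for all base groups and every constant nesting depth.

When the graph is part of the input, the problem is equivalent to the corresponding problem for the base groups together with the uniform word problem for right-angled Artin groups. We place the latter in $\mathsf{C_=L}\cap\mathsf{coC_=L}$. In this uniform setting the depth bound is necessary unless $\mathsf{NC}=\mathsf P$: without it, the problem is $\mathsf P$-complete for right-angled Coxeter groups. Membership in $\mathsf P$ holds even for the uniform compressed word problem, for both right-angled Artin and Coxeter groups. This answers a question of Lohrey and Schleimer.

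**Keywords:** power word problem, compressed word problem, graph products, right-angled Coxeter groups, circuit complexity

## 1 Introduction

Dehn's word problem asks whether a word over the generators of a group represents the identity. For many groups it has very low complexity. For instance, it is in logarithmic space ($\mathsf L$) for finitely generated linear groups [15]. Compression changes this: if the word is given by a straight-line program, the problem is $\mathsf P$-complete already for $F_2$ [16]. The *power word problem* of Lohrey and Weiß [19] lies in between. Its inputs have the form $u_1^{x_1}\cdots u_n^{x_n}$, with words $u_i$ and binary integers $x_i$.

Lohrey, Stober and Weiß [18] studied this problem for graph products of groups *without elements of order two*. For a fixed such product, they solved it in $\mathsf{uAC}^0$ with oracles for the word problem of $F_2$ and the power word problems of the base groups. In the uniform version, the graph and base groups from a class $\mathcal C$ belong to the input, and their bound is $\mathsf{uAC}^0[\mathsf{C_=L}^{\mathrm{UPowWP}(\mathcal C)}]$.

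Write $\mathrm{PowWP}_d$ for the variant with exponents nested to depth $d$, so that $d=1$ is the power word problem. We prove the following results.

- For every fixed graph product $G$ of finitely generated groups $G_v$ and every $d$, the problem $\mathrm{PowWP}_d(G)$ is in $\mathsf{uAC}^0$ with oracles for $\mathrm{WP}(F_2)$ and the problems $\mathrm{PowWP}_d(G_v)$ (Theorem 18). The case $d=1$ is the conjecture on elements of order two from [18]. The case $G=F_2$ is the conjecture on nested exponents from [18, 19].

- For every non-trivial class $\mathcal C$ and every $d$, the uniform problem for graph products over $\mathcal C$ is $\mathsf{uAC}^0$-Turing equivalent to the uniform problem for $\mathcal C$ together with the *ordinary* uniform word problem for right-angled Artin groups (Theorem 20). This implies the uniform bound of [18] with no assumption on torsion.

- For right-angled Artin groups (RAAGs) and right-angled Coxeter groups (RACGs), the uniform problem of depth $d$ is in $\mathsf{C_=L}\cap\mathsf{coC_=L}$ (Corollary 23). For RAAGs, the earlier bounds were $\mathsf{uAC}^0[\mathsf{C_=L}]$ for $d=1$ [18] and $\mathsf{C_=L}$ for words without exponents [14].

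- The uniform compressed word problem for RAAGs and RACGs is in $\mathsf P$ (Theorem 24). For RAAGs this was asked in [17] and is listed as open in [18]. For RACGs, nested exponents of unbounded depth already give a $\mathsf P$-complete problem (Theorem 25).

The proof of the first two results removes one level of exponents at a time. As in [19, 18], we shorten exponents by deleting long gaps between their partial sums. Two new difficulties arise. First, an element may be conjugate to its inverse, so the signs with which exponents should be added are unclear. We compute suitable signs in the direct product of the base groups. Second, in a nested power the base is itself exponentially long. We therefore have to compute reduced forms, roots and conjugators of such words in constant depth.

**Related work.** The shortening idea and the general plan of the preprocessing come from [19, 18]. Diekert and Kausch [4] used the amalgam decomposition of a graph product for logspace algorithms. Lemma 4 adapts Kausch's approach to geodesics [14] and uses the observation that the geometry of a graph product depends only on the cardinalities of the base groups (compare [13]). Lemmata 5–7 are versions of known facts on cyclic reduction, centralizers and periodicity [2, 3, 7, 18], proved here in the form we need. Theorem 22 uses the inductive counting method of Immerman and Szelepcsényi [12, 21]. For a fixed graph, the compressed word problem was treated in [17, 10], and projections to pairs of dependent letters are a standard tool in that setting. Power word problems in wreath products are studied in [19, 6].

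## 2 Preliminaries

### 2.1 Nested power words

A *nested power word* is a finite sequence of generators, inverses of generators, and powers $(E)^x$. Here the *base* $E$ is again a nested power word and $x$ is a binary integer. The *depth* is the maximal number of nested powers.

The problem $\mathrm{PowWP}_d(G)$ asks whether a nested power word of depth at most $d$ is trivial in $G$. Thus $\mathrm{PowWP}_0$ is the word problem $\mathrm{WP}$. We write $d=\infty$ if the depth is unrestricted; otherwise $d$ is a constant.

Let $\mathcal C$ be a class of groups with finite descriptions that include generating sets. In the uniform problems $\mathrm{UPowWP}_d(\mathcal C)$ and $\mathrm{UWP}(\mathcal C)$, the group is part of the input. The class is *non-trivial* if it contains a non-trivial group.

### 2.2 Graph products and traces

Let $(V,I)$ be a finite simple graph with $\sigma=|V|$ vertices, and let $G_v$ ($v\in V$) be finitely generated groups. The *graph product* $G$ is their free product modulo the relations that $G_u$ and $G_v$ commute for $(u,v)\in I$. We write $\mathrm{GP}(\mathcal C)$ for the class of graph products with base groups in $\mathcal C$. In particular, $\mathrm{RAAG}=\mathrm{GP}(\{\mathbb Z\})$ and $\mathrm{RACG}=\mathrm{GP}(\{\mathbb Z/2\})$.

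Vertices $u,v$ are *dependent* if $(u,v)\notin I$. Connectedness of a set of vertices always refers to dependence. Put
$$\operatorname{lk}(v)=\{u\mid (u,v)\in I\},\qquad \operatorname{st}(v)=\operatorname{lk}(v)\cup\{v\},\qquad \operatorname{lk}(S)=\bigcap_{v\in S}\operatorname{lk}(v).$$
For $S\subseteq V$, let $G_S$ be the subgroup generated by the $G_v$ with $v\in S$, and let $\rho_S:G\to G_S$ be the retraction that kills the other base groups. Since $g\in G_S$ if and only if $g=\rho_S(g)$, membership in $G_S$ is an equality test.

A *letter of type $v$*, or *$v$-letter*, is an element of $G_v\setminus\{1\}$. The positions of a word carry a partial order $\prec$, generated by $i\prec j$ whenever $i<j$ and their types are dependent. Minimal and maximal letters refer to this order. We write $X\equiv Y$ if $Y$ arises from $X$ by swapping adjacent independent letters. If $X\equiv YZ$, then $Y$ is a *trace prefix* of $X$. Trace prefixes correspond to downward closed sets of positions. By Levi's lemma [5], $XY\equiv X'Y'$ implies
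$$X\equiv\alpha\beta,\quad Y\equiv\gamma\delta,\quad X'\equiv\alpha\gamma,\quad Y'\equiv\beta\delta$$
for some words such that all letters of $\beta$ are independent of all letters of $\gamma$.

A word is *reduced* if, for every $v$, no two $v$-letters are separated only by letters with types in $\operatorname{lk}(v)$. A product $XY$ of reduced words is reduced unless a maximal letter of $X$ and a minimal letter of $Y$ have the same type. By Green's theorem [9], the reduced words for $g\in G$ are exactly its shortest representatives, and they form one $\equiv$-class. This defines the length $|g|$, the number $|g|_v$ of $v$-letters, and the set $\operatorname{supp}(g)$ of occurring types.

**Lemma 1.** *Let $Ua$ be reduced, where $a$ is a $v$-letter. Let $X$ be the subword of $U$ on the positions that precede $a$ in the order $\prec$. Then $XG_{\operatorname{lk}(v)}=UG_{\operatorname{lk}(v)}$, and no maximal letter of $X$ has its type in $\operatorname{lk}(v)$. The word $XaX^{-1}$ is reduced and represents $UaU^{-1}$. In every reduced word for this element, the part before the middle letter is equivalent to $X$.*

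*Proof.* We have $U\equiv XZ$, where all types in $Z$ belong to $\operatorname{lk}(v)$. A maximal letter of $X$ is an immediate predecessor of $a$, so it depends on $a$. The words $Xa$ and $aX^{-1}$ are reduced. A reduction across $a$ would require a maximal letter of $X$ that is independent of $a$. Finally, in $XaX^{-1}$ all positions of $X$ precede $a$, and $a$ precedes all positions of $X^{-1}$. ∎

### 2.3 Trees

For each $v$ we have $G=G_{V\setminus\{v\}}*_{G_{\operatorname{lk}(v)}}G_{\operatorname{st}(v)}$. Let $T_v$ be the Bass–Serre tree of this amalgam [20]. Its edge $gG_{\operatorname{lk}(v)}$ joins the nodes $gG_{V\setminus\{v\}}$ and $gG_{\operatorname{st}(v)}$. Nodes of the second kind are called *walls* of type $v$. Edges have length $1/2$, and $o$ denotes the node $G_{V\setminus\{v\}}$.

A word read from $g\in G$ defines a walk in $T_v$ that starts at $go$. A $v$-letter $a$ read at the element $x$ moves from $xo$ to $xao$ and *crosses* the wall $xG_{\operatorname{st}(v)}$. Other letters do not move. The walk of a reduced word never backtracks. Hence a reduced word crosses no wall twice, and the distance from $go$ to $g'o$ in $T_v$ is $|g^{-1}g'|_v$.

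We use two standard facts about trees.

- The translation length of $g$ on $T_v$ is $\ell_v(g)=\max\{0,|g^2|_v-|g|_v\}$. If it is positive, then $g$ preserves exactly one bi-infinite geodesic, its *axis*.
- The nearest-point projections of $x$ and $y$ to an axis $\Lambda$ have distance equal to the length of $[x,y]\cap\Lambda$.

### 2.4 Complexity

We write $\mathsf{uAC}^0(A_1,\dots,A_k)$ for DLOGTIME-uniform circuits of constant depth and polynomial size with oracle gates for the $A_i$. We use the same notation for functions, with padded outputs. For a complexity class $\mathcal K$, the notation $\mathsf{uAC}^0[\mathcal K]$ allows any oracle from $\mathcal K$. Counting, sorting, iterated addition, iterated multiplication and division are in $\mathsf{uTC}^0$ [11], and
$$\mathsf{uTC}^0\subseteq\mathsf{uAC}^0(\mathrm{WP}(F_2))\subseteq\mathsf L.$$

A $\mathsf{GapL}$ function is the number of accepting paths minus the number of rejecting paths of a nondeterministic logspace machine that halts on all paths. The zero sets of these functions form $\mathsf{C_=L}$, and their complements form $\mathsf{coC_=L}$. Both classes lie in $\mathsf{NC}^2$; see [1].

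**Theorem 2** (Kausch [14]; see also [18]). *The word problem of every fixed RAAG is in $\mathsf{uAC}^0(\mathrm{WP}(F_2))$. Moreover, $\mathrm{UWP}(\mathrm{RAAG})\in\mathsf{C_=L}$.*

## 3 Power word problems in graph products

Throughout this section, the graph and the base groups are part of the input. The base groups come from $\mathcal C\cup\{\mathbb Z\}$.

### 3.1 Input encoding

An *expression* is built from letters by concatenation and powers. Each letter is given by a nested power word over one base group. Input expressions may also contain trivial letters. The *height* of an expression is its nesting depth when letters are regarded as atoms. Its *depth* also counts the powers inside the letters.

A non-empty word $p$ is *axial* if $pp$ is reduced and $\operatorname{supp}(p)$ is connected. All powers of an axial word are reduced. An expression is *normal* if it expands to a reduced word, all its exponents are at least $2$, and all its bases expand to axial words. Here and below, powers inside letters are disregarded.

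For expressions of bounded height, the following operations are in $\mathsf{uTC}^0$ and increase neither height nor depth:

- inversion, and counting or deleting the letters of given types;
- writing out powers whose exponents are polynomially bounded;
- extracting a factor between two positions given in binary;
- keeping only the first $k_v$ letters of each type $v$.

To extract a prefix or suffix, one performs one division with remainder per level. The last operation is a concatenation of at most $\sigma$ factors from which some types have been deleted.

For a given $d$, call a computation *efficient* if it is in
$$\mathsf{uAC}^0\bigl(\mathrm{UWP}(\mathrm{RAAG}),\ \mathrm{UPowWP}_d(\mathcal C)\bigr).$$
This includes $\mathsf{uTC}^0$, and hence $\mathrm{PowWP}_d(\mathbb Z)$. A constant number of rounds, each consisting of polynomially many parallel efficient computations, is efficient. Our goal is the following statement.

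**Proposition 3.** *Fix $h\le d$. From an expression of height at most $h$ and depth at most $d$, one can efficiently compute a normal expression for the same element, with the same bounds on height and depth.*

We denote this assertion by $R(h,d)$ and prove it by induction on $h$, for all $d$ simultaneously.

### 3.2 Expressions of height zero

**Lemma 4.** *The assertion $R(0,d)$ holds.*

*Proof.* Delete trivial letters with the oracle, and let $a_1\cdots a_m$ be the remaining word.

We first decide whether it is trivial. For each value $\alpha$ of $\rho_v$ on a prefix, let $\nu_v(\alpha)$ be the least length of a prefix with that value. These numbers are efficiently computable. Replace a $v$-letter that changes the value from $\alpha$ to $\beta$ by $x_v^{\nu_v(\beta)-\nu_v(\alpha)}$, where $x_v$ is the generator of the RAAG on $(V,I)$. This replacement preserves types and non-triviality of letters. It also commutes with swapping independent letters and with multiplying adjacent letters of the same type. By Green's theorem, the word is trivial if and only if its image is trivial. This is one oracle query.

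Two $v$-letters at positions $i<j$ cross the same wall if and only if $a_i\cdots a_{j-1}\in G_{\operatorname{st}(v)}$. We can therefore group the positions by walls. For each wall, multiply its letters in order. If the product is non-trivial, put it at the last position on that wall for which the product of the earlier letters on the wall is trivial. Delete all other positions. This computation is efficient.

To see that it is correct, reduce the word from left to right, maintaining a reduced word $R$ for the prefix read so far. If $Ra_j$ is reduced, append $a_j$. Otherwise, multiply $a_j$ into the last letter of $R$ of the same type, and delete that letter if it becomes trivial. That letter crosses the same wall as $a_j$, and the walls of the other letters do not change. A reduced word crosses no wall twice. Thus $R$ has exactly one letter for each wall whose current product is non-trivial, and the final $R$ is the word described above. ∎

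### 3.3 Combinatorics of axes

#### 3.3.1 Cyclic reduction and periodicity

Let $p$ be axial with support $S$. For $v\in S$, it translates by $|p|_v$ along an axis $A_v(p)\subseteq T_v$ that contains $o$. For $v\notin S$ it fixes $o$. The group $Z_p=G_{\operatorname{lk}(S)}$ commutes with $G_S$ and fixes every $A_v(p)$ pointwise. Since $S$ is connected and dependence is reflexive, in a power of $p$ we have:

$$\text{every position of the $i$-th copy of $p$ precedes every position of the $j$-th copy if } j\ge i+\sigma. \tag{1}$$

**Lemma 5.** *Let $g$ be a reduced word. Let $y$ be the subword consisting of its first $\lceil(|g|_v-\ell_v(g))/2\rceil$ letters of each type $v$. Then $y^{-1}gy$ equals a product of pairwise independent words, each of which is a letter or axial.*

*Proof.* Write $g\equiv xcx^{-1}$ with $x$ as long as possible. Let $A$ be the set of types for which $c$ has both a minimal and a maximal letter. Let $a$ be the product of these minimal letters. Conjugation by $a$ acts separately on the connected components of $c$, and it fixes those that are single letters.

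In a longer component, no position is both minimal and maximal. So the component is equivalent to $a'mb'$, where $a'$ and $b'$ consist of its minimal and maximal letters with types in $A$. Its conjugate is $me$, where $e$ is obtained from $b'a'$ by multiplying letters of equal type. None of these products is trivial, by the choice of $x$.

Suppose that two $v$-letters of $meme$ are separated only by types in $\operatorname{lk}(v)$. They cannot lie in a factor $me$ or $eme$, since the same sequence of types occurs in the reduced word $a'mb'$. Hence they lie in different copies of $m$, and $v\notin A$. But then they give a maximal and a minimal $v$-letter of $a'mb'$, a contradiction. Thus $me$ is axial.

It follows that $|g|_v-\ell_v(g)$ equals $2|x|_v+1$ for $v\in A$ and $2|x|_v$ otherwise. Therefore $y\equiv xa$. ∎

In particular, an element of finite order is conjugate to a product of letters of distinct types. Hence:

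$$\text{if } g\ne1 \text{ has finite order, then } \rho_v(g)\ne 1\text{ for some } v. \tag{2}$$

**Lemma 6.** *Let $p$ be axial. If $y\in G$ fixes pointwise a segment of $A_v(p)$ of length $(2\sigma+2)|p|_v$, then $y\in Z_p$.*

*Proof.* After conjugating by a power of $p$, we may assume that the segment contains the walls of $v$-letters $a$ and $b$ in the first and last copy of $p$ in $p^{2\sigma+1}$. Write $p^{2\sigma+1}\equiv UaMbU'$, where $M$ consists of the positions strictly between $a$ and $b$ in the order $\prec$. By (1), $\operatorname{supp}(M)=\operatorname{supp}(p)$. No minimal or maximal letter of $M$ has its type in $\operatorname{lk}(v)$.

The element $y$ fixes the edges $UaG_{\operatorname{lk}(v)}$ and $UaMG_{\operatorname{lk}(v)}$. Thus $z=(Ua)^{-1}yUa$ and $z'=M^{-1}zM$ lie in $G_{\operatorname{lk}(v)}$. Represent them by reduced words. Then $zM$ and $Mz'$ are reduced, so $zM\equiv Mz'$. The words $z$ and $M$ have no non-empty common trace prefix. By Levi's lemma, $z$ is independent of $M$. Hence $z\in Z_p$ and $y=z$. ∎

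From now on let $\kappa=2\sigma+3$.

**Lemma 7.** *Let $p,q$ be axial, let $v$ lie in both supports, and let $g\in G$.*

1. *If $A_v(p)$ and $gA_v(q)$ share a segment of length $\kappa(|p|_v+|q|_v)$, then they are equal.*
2. *If they are equal, then $p$ and $q$ have the same support $S$, we have $g\in G_S\times Z_p$, and $p^a=gq^bg^{-1}$ for some $a,b\neq0$. In particular, $A_u(p)=gA_u(q)$ for all $u\in S$.*

*Proof.* Choose $r=gq^{\pm1}g^{-1}$ so that it moves the common segment in the same direction as $p$.

For the first statement, $pr$ and $rp$ agree on a subsegment of length $(\kappa-1)(|p|_v+|q|_v)$. By Lemma 6, $r^{-1}pr=pz$ with $z\in Z_p$. The axis of $pz$ is $A_v(p)$. Hence $r$ preserves $A_v(p)$, which must then be the axis of $r$.

For the second statement, let $a=|q|_v$ and $b=|p|_v$. Lemma 6 gives $r^b=p^az$ with $z\in Z_p$. This element has positive translation length on $T_u$ for all $u\in\operatorname{supp}(p)$. Thus $\operatorname{supp}(p)\subseteq\operatorname{supp}(q)$, and equality follows by symmetry. Applying $\rho_{\operatorname{lk}(S)}$ gives $z=1$.

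Applying $\rho_S$ shows that $\rho_S(g)$ also conjugates $q^{\pm b}$ to $p^a$. So $k=g\rho_S(g)^{-1}$ commutes with $p^a$, and it shifts $A_v(p)$ by some integer $m$. By Lemma 6, $k^bp^{-m}\in Z_p$. As $\rho_S(k)=1$, we get $m=0$. Then $k\in Z_p$ by Lemma 6. ∎

A *$p$-line* is a family $(gA_v(p))_{v\in S}$. By Lemma 7 it is determined by any one of its members, and we use the same name for all of them. A *period* of this line has length $|p|_v$ in $T_v$.

The stabilizer of the line $A(p)=(A_v(p))_{v\in S}$ is $D_p\times Z_p$, where $D_p\le G_S$ acts faithfully on each $A_v(p)$. Thus $D_p$ is infinite cyclic or infinite dihedral. Its translations are the elements of $G_S$ that commute with $p$. They form a group $\langle r\rangle$ with $p=r^k$ and $k\ge1$, and we call $r$ the *root* of $p$. Since $o$ lies on its axes, $|r^2|_v=2|r|_v>0$ for $v\in S$. So $r$ is axial. We call $p$ *primitive* if $k=1$.

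If $p,q$ are primitive and $A(p)=gA(q)$, then $gqg^{-1}=p^{\pm1}$. For primitive $p$ there are two cases:

- $D_p=\langle p\rangle$.
- $D_p=\{p^c,p^cs\mid c\in\mathbb Z\}$, where $s$ is any element of $G_S$ with $sps^{-1}=p^{-1}$. We call $s$ a *flip* of $p$. All elements $p^cs$ have order two.

Each power $(q)^x$ in an expression has one or more *occurrences* in the expanded word. An occurrence that starts at the element $g$ *runs along* the line $gA(q)$. The next lemma says that a long overlap with a line must come from a power in the expression.

**Lemma 8.** *Let $E$ be a normal expression of height at most $h$, written with at most $n$ letters and read from any element. Let $r$ be axial and let $\Lambda$ be an $r$-line. Suppose that the walk of $E$ in $T_v$ meets $\Lambda$ in more than $n(2\kappa+1)^h$ periods. Then some occurrence of a power runs along $\Lambda$, and every power enclosing it has a base $q$ with $|q|_v>|r|_v$.*

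*Proof.* Assume that there is no such occurrence. We bound the overlap by induction on $E$. A letter contributes at most one period, and the bounds add under concatenation.

Let $E=(q)^x$ with $v\in\operatorname{supp}(q)$. It does not run along $\Lambda$, so the overlap is shorter than $\kappa(|q|_v+|r|_v)$ by Lemma 7. If $|q|_v\le|r|_v$, this is at most $2\kappa$ periods. Otherwise, the overlap is covered by $2\kappa+1$ copies of $q$, and the induction hypothesis applies to each of them. ∎

#### 3.3.2 Roots and conjugacy

Let $p=UaU'$ be axial with support $S$, and let $H$ be the wall crossed by the $v$-letter $a$. Let $X$ be the subword of $p^\sigma U$ on the positions that precede the final $a$ of $p^\sigma Ua$ in the order $\prec$. Define
$$\gamma_p(H)=p^{-\sigma}X\in G_S.$$
By Lemma 1, $\gamma_p(H)G_{\operatorname{lk}(v)}$ is the edge through which $A_v(p)$ enters $H$.

We say that $y\in G_S$ *aligns* an axial word $q$ with $p$ if it maps $A(q)$ to $A(p)$ and preserves the direction. One pair of corresponding walls determines $y$.

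**Lemma 9.** *Let $H$ and $H'$ be walls crossed by $p$ and $q$, respectively. If $y$ aligns $q$ with $p$ and $yH'=H$, then $y=\gamma_p(H)\gamma_q(H')^{-1}$.*

*Proof.* By Lemma 7, $p^m=yq^{m'}y^{-1}$ for some $m,m'>0$. By (1), the positions preceding the final $a$ of $p^{m+\sigma}Ua$ form the word $p^mX$. This word has $X$ as a trace prefix, so $p^mX\equiv Xc$ for some $c$. The word $c$ is reduced and represents $\gamma_p(H)^{-1}p^m\gamma_p(H)$. It has $m|p|_u$ letters of each type $u$, and none of its maximal letters has its type in $\operatorname{lk}(v)$. Define $c'$ in the same way from $q$, $m'$ and $H'$. Comparing translation lengths gives $|c|=|c'|$.

Since $y$ maps the edge entering $H'$ to the edge entering $H$, we have $y\gamma_q(H')=\gamma_p(H)z$ for a reduced word $z$ with types in $S\cap\operatorname{lk}(v)$. Then $cz=zc'$ in $G$. The left side is reduced and both sides have the same length, so $cz\equiv zc'$.

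If $z$ is non-empty, then $zc'$ has a maximal letter with type in $S\cap\operatorname{lk}(v)$. It cannot lie in $c'$, which has no such maximal letter. It cannot lie in $z$ either, because its type occurs in $c'$. Hence $z=1$. ∎

We now find polynomially many walls among which such a pair must occur. Let $p,q$ be normal expressions for axial words, each of height at most $h$ and written with at most $n$ letters. Put $N=n(2\kappa+1)^{h+1}$.

An occurrence of a letter or power in $p$ is *visible* if all powers enclosing it have exponents at most $N$. For fixed $h$ there are polynomially many visible occurrences. Call $p$ *rigid* if no visible occurrence of a power runs along $A(p)$. A primitive $p$ is rigid, since such an occurrence would give a translation in $D_p$ that is shorter than $p$.

The *anchors* of a rigid $p$ are the following walls, each shifted by a power of $p$ so that the word $p$ crosses it:

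- the walls crossed by visible letters;
- for each visible occurrence of a power, running along $\Lambda$ say, and each $v$ in the support of its base, the last wall of $A_v(p)$ that lies on $\Lambda$.

The last wall exists by Lemma 7.

**Lemma 10.** *Let $p,q$ be rigid, and let $y$ align $q$ with $p$. Then some element of $\langle p\rangle y\langle q\rangle$ maps an anchor of $q$ to an anchor of $p$.*

*Proof.* If all exponents are at most $N$, then all letters are visible and the claim is clear. Otherwise, fix a type $v$ that occurs in some power with exponent larger than $N$. Among all powers $(r)^x$ in $p$ or $q$ with $x>N$, choose one with $|r|_v$ maximal. By symmetry we may assume that it belongs to $p$. Every power whose base has more than $|r|_v$ letters of type $v$ has exponent at most $N$. In particular, the occurrences of $(r)^x$ are visible.

Take one such occurrence, and let $\Lambda\ne A(p)$ be its line. More than $N$ periods of $\Lambda$ lie on $A_v(p)=yA_v(q)$. Hence they lie on the walk of a large power of $q$, read from a suitable element of $y\langle q\rangle$. Apply Lemma 8 to this power. The resulting occurrence along $\Lambda$ is not the whole power, since $\Lambda\neq A(p)$. So it lies in a copy of $q$, where it is visible by the choice of $r$. Up to shifts, the last wall of $A_v(p)$ on $\Lambda$ is therefore both an anchor of $p$ and the image of an anchor of $q$. ∎

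**Lemma 11.** *Assume $R(h,d)$. For expressions of height at most $h$ and depth at most $d$, the following tasks are efficient, and their outputs are normal expressions with the same bounds.*

1. *Compute the conjugator and the factors in Lemma 5.*
2. *Compute the root of an axial word.*
3. *Decide whether two primitive axial words are conjugate, and if so, find a conjugator in $G_S$, where $S$ is their support.*

*Proof.* The assertion $R(h,d)$ provides equality tests and the numbers $|g|_v$ and $\ell_v(g)$. It also provides the word $X$ of Lemma 1: reduce $UaU^{-1}$ and take the part before the middle letter. Hence we can compute the elements $\gamma_p(H)$.

For the first task, extract $y$ and reduce $y^{-1}gy$. The single-letter factors are those whose type $v$ has $\ell_v(g)=0$. Let $c$ be the product of the other factors, and write $c=UaU'$ with a $v$-letter $a$. By (1), the types preceding the final letter of $c^\sigma Ua$ form exactly the connected component of $v$. So we can compute the components and project to them.

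Next we compute the anchors of a rigid $p$. For a visible occurrence $p=Ur^xU'$, Lemma 7 bounds the common part of the two axes in $T_v$ by $2\kappa|p|_v$. Its end is therefore the point where the geodesics from $Uo$ to $Ur^{2\kappa|p|}o$ and to $p^{2\kappa+1}o$ separate. The distances between these three nodes determine this point. We write out $p^{2\kappa+1}$, so that all expressions have height at most $h$ and depth at most $d$.

For the third task, conjugate axial words have the same support $S$, and $\rho_S$ turns any conjugator into one in $G_S$. By Lemmata 9 and 10, it suffices to test the elements $\gamma_p(H)\gamma_q(H')^{-1}$ for all pairs of anchors.

For the second task, a visible occurrence $p=Ur^xU'$ runs along $A(p)$ if and only if $UrU^{-1}$ commutes with $p$. If there is one, compute the root of $r$ recursively and conjugate it by $U$. This happens at most $h$ times.

Now let $p$ be rigid, and apply Lemmata 9 and 10 to its root, with $q=p$. Modulo $\langle p\rangle$, the root equals some $y=\gamma_p(H)\gamma_p(H')^{-1}$ that shifts the axis by less than one period. So the root is $y$ or $yp$. Among all these candidates, it is the shortest $g\ne1$ that commutes with $p$ and satisfies $|gp|=|g|+|p|$. ∎

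### 3.4 Main proofs

Let $1\le h\le d$, and assume Proposition 3 for all smaller heights. We are given an expression $w$ of height at most $h$ and depth at most $d$.

#### 3.4.1 Preprocessing

**Step 1: Making the bases primitive.** The base of an outermost power has height at most $h-1$ and depth at most $d-1$. By Lemma 11, we can replace the power by a conjugate of a product of powers of letters and powers of primitive axial words. A power of a letter becomes a single letter of depth at most $d$.

**Step 2: Choosing representatives.** Partition the primitive bases according to conjugacy up to inversion. Let $\Omega$ contain the first base of each class. Rewrite each power as a conjugate of a power of an element of $\Omega$. For each $p\in\Omega$ that is conjugate to $p^{-1}$, compute a flip $s_p$. After normalizing the parts between the powers with $R(h-1,d)$, we have
$$w=U_0\,p_1^{x_1}\,U_1\cdots p_n^{x_n}\,U_n, \tag{3}$$
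where $p_i\in\Omega$ and the $U_i$ are normal of height at most $h-1$.

**Step 3: Removing bases that also occur further inside.** Compute the roots of all bases occurring inside the expressions $U_i$, $p\in\Omega$ and $s_p$. These roots have height at most $h-2$ and depth at most $d-1$; there are none if $h=1$. Suppose that $p\in\Omega$ equals $yr^{\pm1}y^{-1}$ for such a root $r$. Then replace each $p^x$ by $yr^{\pm x}y^{-1}$, which has height at most $h-1$, and remove $p$ from $\Omega$. Do this once, for all such $p$ in parallel. Merge the new factors with their neighbours $U_i$ and normalize again. We keep the notation (3).

From now on, a *line* is a $p$-line with $p$ in the remaining set $\Omega$. Call $g\in G$ *$B$-tame* if, in every tree, every translate of $[o,go]$ meets every line in at most $B$ periods.

**Lemma 12.** *There is a polynomial bound $B$ such that all $U_i$ and all flips $s_p$ are $B$-tame, and such that in every tree two distinct lines meet in at most $B$ periods of either.*

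*Proof.* Consider the $U_i$ and the flips before Step 3, together with the powers removed in that step. No power occurring in them can run along a remaining line, since otherwise Step 3 would have removed the corresponding $p$. By Lemma 8, these elements are tame with a polynomial bound. Tameness bounds add under multiplication, because $[o,gg'o]\subseteq[o,go]\cup g[o,g'o]$. This covers the new $U_i$. For two distinct lines, apply Lemma 8 to arbitrarily large powers of an element of $\Omega$. ∎

#### 3.4.2 Orientation

We call the factor $p_i^{x_i}$ of (3) *run $i$*. Its *endpoints* are
$$g_i=U_0p_1^{x_1}\cdots U_{i-1}\qquad\text{and}\qquad g_i'=g_ip_i^{x_i},$$
and it lies on the line $g_iA(p_i)$. At this stage the algorithm does not know which runs lie on the same line.

Fix $p\in\Omega$ and consider only runs with base $p$. Write $s=s_p$ and $K=(2n+3)B$. Two endpoints $e,f$ are *close* if $e^{-1}f\in p^cs^\delta Z_p$ for some $|c|\le K$ and $\delta\in\{0,1\}$, where $\delta=0$ if $p$ has no flip. This relation is symmetric.

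**Lemma 13.** *Let $i<j$ be consecutive runs on a $p$-line $\Lambda$.*

1. *The endpoints $g_i'$ and $g_j$ are close.*
2. *Let $k_1<\dots<k_m$ be all the runs between $i$ and $j$ on some other $p$-line $\Lambda'$, and put $k_{m+1}=k_1$. Then $g'_{k_l}$ and $g_{k_{l+1}}$ are close for $1\le l\le m$.*

*Proof.* Work in $T_v$ for some $v\in\operatorname{supp}(p)$. Endpoints $e,f$ on a common line satisfy $e^{-1}f\in p^cs^\delta Z_p$ for some $c$ and $\delta$. The node $so$ is at most $B$ periods from $o$. So $e$ and $f$ are close whenever $eo$ and $fo$ are at most $(2n+2)B$ periods apart.

The walk from $g_i'o$ to $g_jo$ consists of at most $2n+1$ geodesics. By Lemma 12, each moves the projection to $\Lambda$ by at most $B$ periods. This proves the first statement, and also the second for $l<m$.

For $l=m$, follow the walk from $g'_{k_m}o$ to $g_jo$, then follow $\Lambda$ to $g_i'o$, and then follow the walk to $g_{k_1}o$. Each of these at most $2n+2$ geodesics moves the projection to $\Lambda'$ by at most $B$ periods. ∎

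Suppose that $p$ has a flip. Let $\chi:D_p\times Z_p\to\{\pm1\}$ be the homomorphism with $\chi(p^cs^\delta z)=(-1)^\delta$. The following lemma is the step that handles elements of order two.

**Lemma 14.** *One can efficiently compute signs $\varepsilon_i\in\{\pm1\}$ such that $\varepsilon_i\varepsilon_j=\chi(g_i^{-1}g_j)$ whenever runs $i$ and $j$ lie on the same $p$-line.*

*Proof.* Let $S=\operatorname{supp}(p)$, and let $\mu:G\to\prod_{v\in S}G_v$ be the natural homomorphism. It kills $Z_p$. By (2), it kills none of the involutions $p^cs$. Therefore $\chi$ induces a homomorphism $\bar\chi$ on $\mu(D_p)$.

Form a graph on the at most $2n$ endpoints by joining $e$ and $f$ if $\mu(e^{-1}f)=\mu(p^cs^\delta)$ for some $|c|\le K$ and some $\delta$. Close endpoints are adjacent. Let $e_*$ be the first endpoint in the connected component of $e$, and put $\omega(e)=\bar\chi(\mu(e_*^{-1}e))$. Then
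$$\omega(e)\omega(f)=\chi(e^{-1}f)\quad\text{for close endpoints } e,f. \tag{4}$$

No general graph search is needed to compute $\omega$. Let $N_e$ be the set of integers $c$ with $|c|\le2nK$ such that $\mu(ep^cs^\delta)$ is the image of an endpoint for some $\delta$. We claim that $f$ is connected to $e$ if and only if $\mu(f)=\mu(ep^cs^\delta)$ for some $\delta$ and some $c\in N_e$ such that consecutive members of $N_e$ from $0$ to $c$ differ by at most $K$. Indeed, multiplying the elements $p^cs^\delta$ along a simple path gives a sequence in $N_e$ that starts at $0$ and has steps of size at most $K$. Conversely, endpoints belonging to members of $N_e$ at distance at most $K$ are adjacent. All equations involved are instances of $\mathrm{PowWP}_d$ in the base groups. Hence $e_*$ and $\omega(e)$ are efficiently computable.

Now define
$$\theta_k=\omega(g_k)\omega(g_k'),\qquad \varepsilon_i=\omega(g_i)\prod_{k<i,\ p_k=p}\theta_k .$$
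It suffices to check the claim for consecutive runs $i<j$ on a line. For runs $k_1,\dots,k_m$ as in Lemma 13, equation (4) and $\chi(p)=1$ give
$$\prod_{l=1}^m\theta_{k_l}=\prod_{l=1}^m\omega(g'_{k_l})\omega(g_{k_{l+1}})=\prod_{l=1}^m\chi(g_{k_l}^{-1}g_{k_{l+1}})=1.$$
So the runs strictly between $i$ and $j$ contribute the factor $1$. Consequently,
$$\varepsilon_i\varepsilon_j=\omega(g_i)\,\theta_i\,\omega(g_j)=\omega(g_i')\omega(g_j)=\chi(g_i^{-1}g_j).\qquad∎$$

**Step 4: Orienting the runs.** For all $p$ with a flip, replace each run $p^{x_i}$ with $\varepsilon_i=-1$ by $s_pp^{-x_i}s_p$. Absorb the flips into the $U_i$ and normalize.

Lemmata 12 and 13 remain true after tripling $B$ and $K$, and we keep all notation. In addition, we now have
$$g_i^{-1}g_j\in\langle p\rangle\times Z_p\quad\text{for all runs $i,j$ on the same $p$-line.} \tag{5}$$

#### 3.4.3 The shortened word

Let $i^*$ be the first run on the line of run $i$, and let $p=p_i$. Define integers $\eta_i$ and $\xi_i$ by
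$$\eta_i=\sum_{k<i,\ p_k=p}x_k,\qquad g_i\in g_{i^*}\,p^{\,\xi_i-\eta_{i^*}}Z_p. \tag{6}$$
Thus run $i$ moves along its line from coordinate $\xi_i$ to coordinate $\xi_i+x_i$, measured in periods. The numbers $\eta_i$ are easy to compute, and they approximate these coordinates.

**Lemma 15.** *For all $i$ we have $|\xi_i-\eta_i|\le nK$.*

*Proof.* The difference is zero for the first run on a line. Let $i<j$ be consecutive runs on a $p$-line. By Lemma 13 and (5), $|\xi_j-\xi_i-x_i|\le K$. For runs $k_1,\dots,k_m$ as in Lemma 13, the exponents $x_{k_l}$ and the $m$ jumps from $g'_{k_l}$ to $g_{k_{l+1}}$ add up to zero. Hence $|\sum_l x_{k_l}|\le mK$. Summing over all other $p$-lines gives $|\eta_j-\eta_i-x_i|\le(j-i-1)K$. So $\xi-\eta$ changes by at most $(j-i)K$ from run $i$ to run $j$. ∎

Let $M=(n+1)K+1$. For each $p\in\Omega$, sort the numbers $\eta_i$ and $\eta_i+x_i$ with $p_i=p$. Whenever two consecutive values $a<b$ satisfy $b-a\ge2M+2$, call $J=[a+M,b-M]$ a *gap* of $p$. Its length is $|J|=b-a-2M\ge2$.

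By Lemma 15, the coordinates $\xi_i$ and $\xi_i+x_i$ have distance more than $K$ from every gap of $p_i$. Run $i$ passes through all of $J$ if $J$ lies between $\eta_i$ and $\eta_i+x_i$, and it avoids $J$ otherwise. The *shortened word* is
$$w'=U_0\,p_1^{z_1}\,U_1\cdots p_n^{z_n}\,U_n,\qquad z_i=x_i-\operatorname{sgn}(x_i)\sum_J(|J|-1),$$
where the sum ranges over the gaps through which run $i$ passes. It can be computed from the $\eta_i$ and $x_i$ alone, and $|z_i|\le2n(2M+1)$.

To compare $w$ with $w'$, we enlarge the graph. For each $p$-line $\Lambda$ that carries a run, and each gap $J$ of $p$, add a vertex with base group $\mathbb Z$. Its generator $t=t_{\Lambda,J}$ is called a *marker*. Assign the set $\operatorname{supp}(p)$ to this vertex, and the set $\{v\}$ to each old vertex $v$. Two vertices with sets $S,S'$ are independent if $S\times S'\subseteq I$. Let $\widehat G$ be the resulting graph product. There are homomorphisms $\varphi,\psi:\widehat G\to G$ that fix $G$ and satisfy
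$$\varphi(t)=p^{|J|},\qquad\psi(t)=p.$$
We also apply them to words, by substitution.

In each run on $\Lambda$ that passes through $J$, replace the factor $p^{\pm|J|}$ with coordinates in $J$ by $t_{\Lambda,J}^{\pm1}$. Call the resulting word $\widehat w$. Then $\varphi(\widehat w)=w$ and $\psi(\widehat w)=w'$.

A word $W$ over old letters and markers $t^{\pm1}$ is *consistent* if the following holds in $\varphi(W)$ for every marker $t$, with associated base $p$.

- **(C1)** There is a coset $gZ_p$ in which all occurrences of $t$ start and all occurrences of $t^{-1}$ end. In particular, all these occurrences cross the same walls.
- **(C2)** These walls are crossed only inside occurrences of $t^{\pm1}$.

**Lemma 16.** *The word $\widehat w$ is consistent.*

*Proof.* Condition (C1) follows from (6). Let $H$ be a wall of type $v$ crossed by $t_{\Lambda,J}$. It lies on $\Lambda$ in $T_v$, with coordinate in $J$. A run on $\Lambda$ moves monotonically along $\Lambda$, so it can cross $H$ only inside this marker. Every other point of the walk is joined to an endpoint of a run on $\Lambda$ by at most $2n+1$ geodesics, each meeting $\Lambda$ in at most $B$ periods. Its projection to $\Lambda$ is therefore within $K$ periods of that endpoint, and hence outside $J$. So the point is not $H$. ∎

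**Lemma 17.** *Let $W$ be consistent, and let $R$ be a reduced word for $W$ in $\widehat G$. Then each marker type occurs at most once in $R$, and it occurs as $t$ or $t^{-1}$. Both $\varphi(R)$ and $\psi(R)$ are reduced.*

*Proof.* We first prove the claims that do not involve $\psi$, by induction on the length of $W$.

Suppose that $\varphi(W)$ is reduced. By (C1), no marker occurs twice. Moreover, $W$ is reduced, since a reduction between two old letters would also be possible in $\varphi(W)$. Thus $R\equiv W$ and $\varphi(R)\equiv\varphi(W)$.

Otherwise, let $bYb'$ be a shortest factor of $W$ whose image is not reduced, where $b,b'$ are letters. For some $v$, a $v$-letter in $\varphi(b)$ and a $v$-letter in $\varphi(b')$ are separated only by types in $\operatorname{lk}(v)$. They cross the same wall. By (C2), there are two cases.

- Both $b$ and $b'$ are old letters. Then $Y$ is independent of them. Replace $bYb'$ by the product of $b$ and $b'$ in $G_v$, followed by $Y$. Omit this product if it is trivial.
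- Both $b$ and $b'$ belong to the same marker, with base $p$. The word $\varphi(bY)$ is reduced and contains letters with types in $\operatorname{supp}(p)$, so it does not represent an element of $Z_p$. By (C1), this excludes $b'=b$. Thus $b'=b^{-1}$, and (C1) gives $\varphi(Y)\in Z_p$. Since $\varphi(Y)$ is reduced, $Y$ is independent of the marker. Replace $bYb'$ by $Y$.

In both cases the value in $\widehat G$ is unchanged. The element at which a letter of $Y$ is read changes only by a right factor that is independent of that letter. Hence the walls it crosses and the cosets in (C1) are unchanged. In the first case, the new letter crosses the wall that $b$ crossed. So the shorter word is consistent, and induction applies.

Finally, suppose that two $v$-letters of $\psi(R)$ are separated only by types in $\operatorname{lk}(v)$. They come from different letters of $R$. In $\varphi(R)$, choose the left one in the last copy of its base and the right one in the first copy of its base, if they come from markers. They are again separated only by types in $\operatorname{lk}(v)$, a contradiction. ∎

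#### 3.4.4 Solving the power word problem

*Proof of Proposition 3.* Lemma 4 is the case $h=0$. For $h\geq1$, carry out Steps 1–4. Let $R$ be a reduced word for $\widehat w$. By Lemmata 16 and 17,
$$w=1\iff R\text{ is empty}\iff w'=1.$$
The exponents $z_i$ are polynomially bounded. Writing them out gives an expression for $w'$ of height at most $h-1$ and depth at most $d$. So $R(h-1,d)$ yields an efficient triviality test for *all* expressions of height at most $h$ and depth at most $d$.

We use this test to find the exact coordinates. For each $i$, test in parallel whether $g_j^{-1}g_i\,p_i^{-c}\in Z_{p_i}$, for all $j\le i$ with $p_j=p_i$ and all $c$ within distance $nK$ of $\eta_i-\eta_j$. A successful $j$ lies on the line of run $i$. By Lemma 15, the least successful $j$ is $i^*$, and its unique value $c$ gives $\xi_i=\eta_{i^*}+c$.

We can now construct $\widehat G$ and $\widehat w$. Only polynomially many copies of the $p_i$ remain in the runs of $\widehat w$, so it has an expression of height at most $h-1$. Apply $R(h-1,d)$ in $\widehat G$. By Lemma 17, no marker lies inside a power of the resulting normal expression. Replace each $t_{\Lambda,J}^{\pm1}$ by $(p^{\pm1})^{|J|}$. Again by Lemma 17, the result is a normal expression for $w$. Its height is at most $h$ and its depth is at most $d$. The whole construction uses a constant number of efficient rounds. ∎

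**Theorem 18.** *Let $G$ be a graph product of finitely generated groups $G_v$, $v\in V$. For every $d\in\mathbb N$,*
$$\mathrm{PowWP}_d(G)\in\mathsf{uAC}^0\bigl(\mathrm{WP}(F_2),\ (\mathrm{PowWP}_d(G_v))_{v\in V}\bigr).$$

*Proof.* Apply Proposition 3 with $h=d$ and $\mathcal C=\{G_v\mid v\in V\}$, and test whether the output is empty. The $\mathsf{uTC}^0$ computations can be done with $\mathrm{WP}(F_2)$.

The remaining queries to $\mathrm{UWP}(\mathrm{RAAG})$ arise in Lemma 4. Their graphs are obtained from $(V,I)$ by repeatedly adding markers. By induction, each vertex of such a graph carries a non-empty set $S\subseteq V$, and vertices with sets $S,S'$ are independent exactly if $S\times S'\subseteq I$. A new marker carries the union of the sets in the support of its base.

Vertices with the same set generate a free group. Let $A$ be the graph product of free groups $F(a_S,b_S)$, one for each non-empty $S\subseteq V$, with this independence relation. It is a fixed RAAG. Sending the $k$-th vertex with set $S$ to $a_S^{-k}b_Sa_S^k$ embeds the queried RAAG into $A$. Theorem 2 completes the proof. ∎

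If $G$ contains $F_2$, then each oracle in Theorem 18 reduces to $\mathrm{PowWP}_d(G)$. In this case the theorem is an equivalence.

**Corollary 19.** *For every $d$ and every fixed finitely generated free group, RAAG or RACG $G$, we have $\mathrm{PowWP}_d(G)\in\mathsf{uAC}^0(\mathrm{WP}(F_2))\subseteq\mathsf L$.*

**Theorem 20.** *Let $\mathcal C$ be a non-trivial class of finitely generated groups, and let $d\in\mathbb N$. Then $\mathrm{UPowWP}_d(\mathrm{GP}(\mathcal C))$ is $\mathsf{uAC}^0$-Turing equivalent to the disjoint union of $\mathrm{UWP}(\mathrm{RAAG})$ and $\mathrm{UPowWP}_d(\mathcal C)$. In particular, it belongs to $\mathsf{uAC}^0[\mathsf{C_=L}^{\mathrm{UPowWP}_d(\mathcal C)}]$.*

*Proof.* The upper bounds follow from Proposition 3 and Theorem 2. Conversely, $\mathrm{UPowWP}_d(\mathcal C)$ is the case of a single vertex. Fix $H\in\mathcal C$ with a generator $a\ne1$. Given a RAAG, replace each vertex by two dependent copies of $H$, and map its generator to the product of the two copies of $a$. This product has infinite order in $H*H$, so the map is an embedding. ∎

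## 4 Consequences for right-angled Artin and Coxeter groups

By Theorem 20, better bounds for $\mathrm{UWP}(\mathrm{RAAG})$ carry over to nested power words. Let $\mathcal D=\mathsf{C_=L}\cap\mathsf{coC_=L}$.

**Lemma 21.**

1. *Let $A\in\mathsf{coC_=L}$. Consider a nondeterministic logspace machine that halts on all paths and, on input $x$, may make assertions "$(x,k)\in A$" for strings $k$ of logarithmic length. The inputs that have an accepting path with only true assertions form a language in $\mathsf{coC_=L}$.*
2. *The class $\mathcal D$ is closed under $\mathsf{uAC}^0$-Turing reductions.*

*Proof.* A machine can multiply the weight of its current path by a $\mathsf{GapL}$ value: it runs the corresponding machine and records the sign of the outcome.

For the first statement, let $f\in\mathsf{GapL}$ be non-zero exactly on $A$. Give each assertion weight $f(x,k)^2$, and give rejecting paths weight zero. All path weights are non-negative. Their sum is non-zero exactly if the required path exists.

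For the second statement, every gate computes a predicate in $\mathcal D$. We show by induction on $i$ that the statement "gate $g$ has depth at most $i$ and value $b$ on input $x$" is in $\mathsf{coC_=L}$. This is clear for input gates.

Let $f_b\in\mathsf{GapL}$ be non-zero exactly on the strings for which $g$ outputs $b$. By sweeping the input in every simulated step and padding the running time, we may assume that its machine has the same sequence of input head positions on all paths. Simulate it on the string $y$ of input values of $g$. At each step, guess the bit under the head, and weight the guess by the $\mathsf{GapL}$ function from the induction hypothesis. Wrong guesses have weight zero. The correct guesses contribute the same non-zero factor on all paths. The total is therefore a non-zero multiple of $f_b(y)$. ∎

**Theorem 22.** $\mathrm{UWP}(\mathrm{RAAG})\in\mathsf{C_=L}\cap\mathsf{coC_=L}$.

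*Proof.* By Theorem 2, it remains to prove membership in $\mathsf{coC_=L}$. Let $a_1\cdots a_n$ be a word over the generators and their inverses. For $0\le i\le j\le n$, let $P(i,j,v)$ be the statement
$$v\in\operatorname{supp}(a_{i+1}\cdots a_j),$$
and call $j-i$ its *width*. It says that the factor differs from its image under $\rho_{V\setminus\{v\}}$. So it is in $\mathsf{coC_=L}$ by Theorem 2, and we may assert it as in Lemma 21.

Each statement can be evaluated in logspace from statements of smaller width. Indeed, two $v$-letters at positions $k,l$ with $i<k<l\le j$ cross the same wall if and only if $P(k,l-1,u)$ fails for all $u\notin\operatorname{st}(v)$. By the proof of Lemma 4, $P(i,j,v)$ holds if and only if the exponent sum of the factor on some wall of type $v$ is non-zero.

Let $c_m$ be the number of true statements of width at most $m$, so that $c_0=0$. Given $c_m$, we can evaluate any statement of width at most $m$ as follows. Go through all these statements, guess their truth values, and assert those guessed to be true. Remember only the desired value and the number of assertions. Reject unless this number is $c_m$. On a surviving path with only true assertions, all guesses are correct, and such a path exists.

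With this subroutine we evaluate all statements of width $m+1$ and obtain $c_{m+1}$. After reaching $c_n$, we accept if $P(0,n,v)$ fails for all $v$. The procedure uses logarithmic space, so Lemma 21 applies. ∎

Theorems 20 and 22 and Lemma 21 give the following result.

**Corollary 23.** *If $\mathrm{UPowWP}_d(\mathcal C)$ is in $\mathsf{C_=L}\cap\mathsf{coC_=L}$, then so is $\mathrm{UPowWP}_d(\mathrm{GP}(\mathcal C))$. In particular, this class contains $\mathrm{UPowWP}_d(\mathrm{RAAG})$ and $\mathrm{UPowWP}_d(\mathrm{RACG})$ for every $d\in\mathbb N$.*

## 5 Unbounded nesting depth

A *straight-line program* (SLP) is an acyclic grammar with one rule $X\to a$ or $X\to YZ$ for each variable. Let $\mathrm{UCWP}(\mathcal C)$ be the uniform word problem for words given by SLPs. Repeated squaring reduces $\mathrm{UPowWP}_\infty(\mathcal C)$ to this problem.

We use two results presented in [16]. By a theorem of Plandowski, equality of words given by SLPs is decidable in polynomial time. By a theorem of Hagenah, an SLP that may also extract factors at binary positions can be converted to an ordinary SLP in polynomial time. Consequently, longest common prefixes and the numbers of letters in prefixes can be computed in polynomial time for such extended SLPs.

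**Theorem 24.** *The problem $\mathrm{UCWP}(\mathrm{GP}(\mathcal C))$ is decidable in polynomial time with an oracle for $\mathrm{UCWP}(\mathcal C)$. In particular, $\mathrm{UCWP}(\mathrm{RAAG})$ and $\mathrm{UCWP}(\mathrm{RACG})$ are in $\mathsf P$.*

*Proof.* For dependent vertices $u,v$, possibly equal, let $\pi_{uv}$ delete all letters of other types. For each variable $X$, let $R_X$ be a reduced word for its value. We build one extended SLP for all the words $\pi_{uv}(R_X)$. Its letters are given by SLPs over the base groups and are compared with the oracle. Terminal rules are immediate, so consider a rule $X\to YZ$.

We first determine the longest common trace prefix $t$ of $P=R_Y^{-1}$ and $Q=R_Z$. Call a position of type $v$ in $P$ *bad* if, for some $u$ dependent on $v$, it lies beyond the longest common prefix of $\pi_{uv}(P)$ and $\pi_{uv}(Q)$.

A trace prefix of $P$ is a trace prefix of $Q$ if and only if it contains no bad position. Necessity is clear. For sufficiency, let $v$ be the type of its first letter. This letter begins every $\pi_{uv}(Q)$, so it is minimal in $Q$. Cancel it and use induction.

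Thus $t$ consists of the positions that are neither bad nor above a bad position. Initialize $k_v$ as the index, among the $v$-letters of $P$, of the first bad one, or as $|P|_v+1$ if there is none. Then repeat the following $\sigma$ times: for all dependent $u,v$, lower $k_v$, if possible, to the index of the first $v$-letter after the $k_u$-th $u$-letter of $\pi_{uv}(P)$. The first excluded $v$-letter is reached from a bad position by a chain without repeated types, since a repetition can be skipped. Hence we end with $|t|_v=k_v-1$.

Write $R_Y\equiv yt^{-1}$ and $R_Z\equiv tz$. Let $A$ be the set of types that occur both as a maximal letter of $y$ and as a minimal letter of $z$. It can be read off from the last and first letters of the projections. Write $y\equiv y'a$ and $z\equiv bz'$, where $a$ and $b$ consist of these letters. Obtain $e$ from $ab$ by multiplying letters of equal type. None of these products is trivial, because $t$ is maximal. The word $y'ez'$ is reduced, since a further reduction would exhibit another type in $A$. We take it as $R_X$.

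Each $\pi_{uv}(R_X)$ consists of a prefix of $\pi_{uv}(R_Y)$, at most one new letter, and a suffix of $\pi_{uv}(R_Z)$. So each variable adds $O(\sigma^2)$ rules and at most $\sigma$ letters, each the product of two earlier ones. All positions have polynomially many bits. Finally, the input is trivial if and only if all projections for the start variable are empty. ∎

For the lower bound we use elements of order two. If $t^2=1$, then $tst^{-1}=(ts)^2s^{-1}$. So a nested power word can conjugate by $t$ while mentioning $t$ only once.

**Theorem 25.** *The problem $\mathrm{UPowWP}_\infty(\mathrm{RACG})$ is $\mathsf P$-complete under logspace reductions, even if all exponents equal $2$.*

*Proof.* Membership follows from Theorem 24. For hardness we use the monotone circuit value problem, which is $\mathsf P$-complete [8]. Let $g_0$ be the constant true, $g_1$ the constant false, and $g_2,\dots,g_m$ the other gates in topological order, with output $g_m$. For each $k\ge2$, choose sets $N_k,N_k'$ of earlier gates such that $g_k$ is true exactly if both sets contain a true gate. For an and-gate these are two singletons. For an or-gate both are the set of its inputs.

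The RACG has the generators
$$g_0,\ g_1,\quad a_2,\ g_2,\ b_2,\quad\dots,\quad a_m,\ g_m,\ b_m,\quad z.$$
Each generator commutes with all earlier ones in this list, with the following exceptions:

- $a_k$ depends on all earlier generators;
- $g_k$ depends on $N_k$;
- $b_k$ depends on $N_k'\cup\{a_k\}$;
- $z$ depends on $g_m$.

Define nested power words of linear size by
$$E_1=g_0,\qquad E_k=\bigl((E_{k-1}a_kg_k)^2a_kg_kb_k\bigr)^2b_k .$$
We claim that the value of $E_k$ has a reduced word $XbX^{-1}$, where $b$ is a generator and all positions of $X$ precede $b$ in the order $\prec$. We also claim that the gates in its support are exactly the true gates among $g_0,\dots,g_k$. Both claims hold for $k=1$.

Let $t$ be this reduced word for $E_{k-1}$. It represents an involution. Since $a_k$ and $g_k$ commute, we have
$$(ta_kg_k)^2a_kg_k=ta_kg_kt=:U,$$
and $U$ is an involution as well. So $E_k$ has the value $Ub_kU^{-1}$. The word $Ub_k$ is reduced, because $a_k$ separates the two copies of $t$. Lemma 1 gives the required form, where $X$ consists of the positions of $U$ that precede $b_k$.

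These positions include $a_k$ and the whole first copy of $t$, so all earlier true gates are retained. They include $g_k$ if and only if the second copy of $t$ contains a chain, possibly of one position, from a letter in $N_k$ to a letter in $N_k'$. Such a chain exists exactly if both sets meet $\operatorname{supp}(t)$, since it can be routed through the middle letter of $t$. This proves the claims.

Finally, $(E_mz)^2=1$ if and only if the value of $E_m$ commutes with $z$. By Lemma 1, this means that $g_m$ is not in its support, that is, the circuit evaluates to false. ∎

The problem $\mathrm{PowWP}_\infty(\mathbb Z/2)$ is in $\mathsf{uTC}^0$: one counts the generators that are enclosed only by odd exponents. Hence Theorem 20 and Corollary 23 do not extend to $d=\infty$ unless $\mathsf P=\mathsf{NC}^2$.

## 6 Open Problems

Theorem 25 needs both involutions and a graph that grows with the input. It leaves open the question from [18, 19] whether $\mathrm{PowWP}_\infty(F_2)$ is $\mathsf P$-complete. Our reduction increases the size polynomially at each level, so it gives no useful bound for this problem. We also do not know whether $\mathrm{UPowWP}_\infty(\mathrm{RAAG})$ is $\mathsf P$-complete.

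For bounded depth, Theorem 20 leaves only the complexity of $\mathrm{UWP}(\mathrm{RAAG})$ to be determined. The uniform word problem for graph products is $\mathsf{NL}$-hard [14], and Theorem 22 gives the upper bound $\mathsf{C_=L}\cap\mathsf{coC_=L}$ for RAAGs. Is $\mathrm{UWP}(\mathrm{RAAG})$ in $\mathsf{NL}$? A positive answer would carry over to nested power words of every constant depth.
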